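\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\allowdisplaybreaks

\title{\textbf{A Berry--Esseen theorem for martingale limits\\ and $\alpha$-diversities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolera and Favaro proved that the normalized number of blocks $K_n/n^\alpha$ of an Ewens--Pitman partition is within $O(n^{-\alpha})$ of its almost sure limit in Kolmogorov distance. This is the square of the order of the fluctuations, and the proof rests on exact formulas. We show that the squared rate is a general feature of martingale convergence. Let $v_n$ be the variance left after time $n$. Under local conditions on the moments of the increments, the distribution function of an approximate martingale converges at rate $v_n\log(1/v_n)$. The logarithm cannot be removed in general, and it disappears under a mild regularity condition. Neither the Markov property nor any knowledge of the limit law is required. We deduce a Berry--Esseen theorem for species sampling sequences, exchangeable or not, under a condition on the probability of a new species alone. We also obtain the optimal rate $n^{-\alpha}$ for the prior and posterior $\alpha$-diversity of Poisson--Kingman models outside the Gibbs class, and the exact rate for unbalanced two-colour triangular urns, which changes at $\alpha=1/2$.
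\end{abstract}

\section{Introduction}

Classify $n$ individuals by species, and let $K_n$ be the number of blocks of the resulting partition $\Pi_n$ of $\{1,\dots,n\}$. In the Ewens--Pitman model with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$, the next individual belongs to a new species with probability $(\theta+\alpha K_n)/(\theta+n)$. A martingale argument shows that $K_n/n^\alpha$ converges almost surely to a positive random variable $S$, the $\alpha$-diversity (Pitman \cite{Pit06}). Its posterior law is used to approximate the law of the number of species still to be discovered (Favaro et al. \cite{FLMP}). For $\theta>0$, Dolera and Favaro \cite{DF} proved that
\begin{equation}\label{df}
\sup_{x\ge0}\big|\P[K_n\le xn^\alpha]-\P[S\le x]\big|=O(n^{-\alpha}),
\end{equation}
together with a posterior version. They asked for an extension to $\alpha$-stable Poisson--Kingman models.

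The difference $K_n/n^\alpha-S$ is of order $n^{-\alpha/2}$ (Bercu and Favaro \cite{BF}; see also Wang \cite{Wang}). So the laws in \eqref{df} are much closer than the random variables. The same gain is known for the classical P\'olya urn (Goldstein and Reinert \cite{GR}, Janson \cite{Jan20}), for de Finetti's theorem (Dolera and Favaro \cite{DF2}), and for certain balanced triangular urns and preferential attachment graphs (Flajolet et al. \cite{FDP}, Pek\"oz et al. \cite{PRR}). These proofs use an explicit formula or a characterization of the limit law, and such tools are seldom available. For instance, the rate for general triangular urns is posed as a problem by Janson \cite[Problem 13.1]{Jan24}. The general theory provides central limit theorems for the difference between a martingale and its limit (Heyde \cite{Hey}), but these do not identify the rate of convergence of the laws.

This paper proves the squared rate in a general setting. Let $(X_m)_{m\ge m_0}$ be real random variables on one probability space, and put $\Delta_m=X_{m+1}-X_m$. We study distribution functions at the point $0$; other points are reached by translation and scaling. Let $(a_m)$ be a summable sequence of positive numbers, and set
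\[
v_m=\sum_{j\ge m}a_j,\qquad r_m=|X_m|+\sqrt{v_m},\qquad W_m=\{|X_m|\le1\}.
\]
Let $p>0$ be an upper bound for all the probabilities $\P[W_m]$. On $W_m$, define $b_m,c_m,d_m$ by
\[
\E[\Delta_m|X_m]=a_mb_m,\quad \E[\Delta_m^2|X_m]=a_m(1+c_m),\quad \E[\Delta_m^3|X_m]=a_mv_md_m .
\]
Fix $L\ge1$, $\delta\in[0,1/2)$ and $\eta\in(0,1]$. In the following conditions, $\xi_m\ge0$ are random variables with $\E\xi_m\le Lpv_m^2$. They allow for rare exceptions and may be zero.

\begin{itemize}
\item[(A$_\delta$)] We have $a_m\le Lv_m^2$. The probability that $|X_m|>1$ and the segment from $X_m$ to $X_{m+1}$ meets $[-\frac34,\frac34]$ is at most $Lpa_mv_m$. On $W_m$,
\begin{gather*}
|b_m|\le Lv_m^{-\delta}+\xi_m,\qquad |c_m|\le L\big(|X_m|+v_m^{1/2-\delta}\big)+\xi_m,\\
\E[\Delta_m^6|X_m]\le a_mv_m^4(L+\xi_m).
\end{gather*}
\item[(R)] There is a random variable $Z\in[1,L]$, possibly constant, such that (A$_0$) holds under both $\P$ and $Z\cdot\P/\E Z$, with the same $a_m,p,L$. There are numbers $\beta_m,\beta'_m,\gamma_m,\gamma'_m\in[-L,L]$ such that, on $W_m$,
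\begin{gather*}
\big|b_m-\beta_m-\beta_m'\E[Z|X_m]\big|+|d_m-\gamma_m|\le Lr_m^\eta+\xi_m,\\
|c_m-\gamma_m'X_m|\le Lr_m^{1+\eta}+\xi_m .
\end{gather*}
\end{itemize}

\begin{thm}\label{main}
Suppose that $X_m\to X$ in law and that {\rm(A$_\delta$)} holds. There are $v_*,C>0$, depending only on $L,\delta,\eta$, with the following property. If $v_{m_0}\le v_*$ and $D=p/v_{m_0}$, then $\P[|X|<s]\le CDs$ for $0<s\le1$, and whenever $v_n\le v_{m_0}/2$,
\[
\big|\P[X_n\le0]-\P[X\le0]\big|\le CD\times
\begin{cases}
v_n^{1-\delta}&\text{if }0<\delta<1/2,\\
v_n\log(1/v_n)&\text{if }\delta=0,\\
v_n&\text{if {\rm(R)} holds.}
\end{cases}
\]
\end{thm}

The condition $v_{m_0}\le v_*$ is met by discarding finitely many terms. All three rates are optimal, and the conclusion fails for $\delta>1/2$ (Subsection \ref{sharp}).

For a first example, let $M_{m+1}=M_m+Y_m/m$ be a martingale with $\E[Y_m^6|M_m]$ uniformly bounded and $\E[Y_m^2|M_m]=\sigma^2(M_m)$. Recursions of this form define martingale posteriors (Fong et al. \cite{FHW}). Suppose that $\sigma^2$ is positive and Lipschitz near $x$. Take $X_m=(M_m-x)/\ell$ and $a_m=\sigma^2(x)/(\ell m)^2$, with $\ell$ a small constant. Theorem \ref{main} gives
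\[
\P[M_n\le x]-\P[M_\infty\le x]=O(n^{-1}\log n).
\]
The rate is $O(n^{-1})$ if, near $x$, $\sigma^2$ is $C^2$ and $\E[Y_m^3|M_m]$ is a fixed Lipschitz function of $M_m$.

The proof has three ingredients: i) a one-step comparison with the heat flow, with the variance frozen at the point of interest; ii) a concentration bound for $X_n$ down to the scale $v_n$, far below the scale $\sqrt{v_n}$ of the fluctuations; iii) a second use of the comparison, which brings out the cancellation that removes the logarithm. Combining Lindeberg's method with an induction is an idea of Bolthausen \cite{Bol}, who used it for Gaussian limits. Frozen Gaussian steps were used to prove regularity of densities by Fournier and Printems \cite{FP} and by Debussche and Romito \cite{DR}. The gain from $\sqrt{v_n}$ to $v_n$ is analogous to the weak error of the Euler scheme (Bally and Talay \cite{BT}).

We give three applications. Theorem \ref{pred} derives a Berry--Esseen bound for the $\alpha$-diversity from the probability of a new species given $K_n$, and contains both theorems of \cite{DF}. Theorem \ref{pk} treats the prior and the posterior in Poisson--Kingman models with a general smooth L\'evy density, where the partition need not have a product form. Theorem \ref{urn} answers the distributional part of Janson's problem for two-colour urns with deterministic replacements and a sublinearly growing colour. In Theorems \ref{pk} and \ref{urn} the bounds are uniform on compact subsets of $(0,\infty)$.

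Section \ref{proof} proves Theorem \ref{main}. Section \ref{div} deals with $\alpha$-diversities, and Section \ref{urns} with urns.

\section{Proof of Theorem \ref{main}}\label{proof}

The proof occupies Subsections \ref{step}--\ref{concl}. Write $\bar v=v_{m_0}$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $L,\delta,\eta$. We use a parameter $\Lambda\ge2L$, which is fixed in Subsection \ref{conc}; until then the implied constants do not depend on it. We take $v_*\le1/(4\Lambda^2)$, so that $v_{m+1}\ge\frac34v_m$.

\subsection{Comparison with the heat flow}\label{step}

Let $\varphi_w$ be the centred Gaussian density of variance $w$. Let $\varphi_w^{(k)}$ be its $k$-th derivative and $\varphi_w^{(-1)}$ its distribution function. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-\frac34,\frac34]$. Put
\[
u^k_w=\chi\varphi_w^{(k)}\quad(0\le k\le4),\qquad u_w^{-1}=\chi\varphi_w^{(-1)}+(1-\chi)\mathbf 1_{(0,\infty)},
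\]
and define
\[
I_m^k(w)=\E u_w^k(X_m),\qquad A_m=p+\sup_{w\ge\Lambda^2v_m^2}\E[\varphi_w(X_m);W_m].
\]
The function $u_w^k-\varphi_w^{(k)}$ vanishes on $[-\frac12,\frac12]$, and each of its derivatives in $(y,w)$ is bounded on $\mathbb R\times(0,\infty)$. In particular,
\begin{equation}\label{cut}
\E[\varphi_w^{(k)}(X_m);W_m]=I_m^k(w)+O(p),\qquad k\ge0 .
\end{equation}

\begin{lem}\label{one}
For $-1\le k\le4$ and $\Lambda^2v_m^2/2\le w\le3$,
\begin{align}
&I_{m+1}^k(w)-I_m^k(w+a_m)\notag\\
&\quad=a_m\E\Big[b_m\varphi_w^{(k+1)}(X_m)+\frac{c_m}2\varphi_w^{(k+2)}(X_m)+\frac{v_md_m}6\varphi_w^{(k+3)}(X_m);W_m\Big]\notag\\
&\qquad+a_mA_m\,O\big(v_m^2w^{-(k+4)/2}+v_mw^{-(k+1)/2}+v_m^{-\delta}\big).\label{exp}
\end{align}
Consequently, with $\mathcal E(v,w)=v^{-\delta}(1+\sqrt{v/w})+v/w$,
\begin{equation}\label{onebd}
|I_{m+1}^k(w)-I_m^k(w+a_m)|\lesssim a_mA_mw^{-(k+1)/2}\mathcal E(v_m,w).
\end{equation}
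\end{lem}

\begin{proof}
Let $\omega_w(y)=w^{-1/2}(1+y^2/w)^{-1}$. For $0\le i\le8$, $0\le j\le2$ and $w\le w'\le2w$,
\begin{equation}\label{om}
|y|^j|\varphi_{w'}^{(i)}(y)|\lesssim w^{(j-i)/2}\omega_w(y),\qquad \omega_w(y+h)\le2(1+h^2/w)\,\omega_w(y).
\end{equation}
Also $\omega_w\lesssim\sum_{l\ge1}2^{-l}\varphi_{4^lw}$ and $\omega_w\le1/v_m$. Hence
\begin{equation}\label{omE}
\E[\omega_w(X_m);W_m]\lesssim A_m,\qquad \E[\xi_m\omega_w(X_m)]\lesssim v_mA_m .
\end{equation}
For $2\le j\le6$ we have $|h|^j\le v_m^{j-2}h^2+v_m^{j-6}h^6$. So, on $W_m$,
\begin{equation}\label{mom}
\E[|\Delta_m|^j\,|\,X_m]\lesssim a_mv_m^{j-2}(1+\xi_m),\qquad |d_m|\lesssim1+\xi_m .
\end{equation}
Since $a_m\le w/2$, Taylor's formula, the heat equation and \eqref{om} give
\begin{align*}
\varphi_w^{(k)}(y+h)-\varphi_{w+a_m}^{(k)}(y)&=h\varphi_w^{(k+1)}(y)+\frac{h^2-a_m}2\varphi_w^{(k+2)}(y)+\frac{h^3}6\varphi_w^{(k+3)}(y)\\
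&\quad+O\big((h^4+h^6/w+a_m^2)\,w^{-(k+4)/2}\omega_w(y)\big).
\end{align*}
Put $y=X_m$ and $h=\Delta_m$, and take expectations on $W_m$. By \eqref{omE} and \eqref{mom}, this yields the main term and the first error term of \eqref{exp}.

A second-order expansion of $u_w^k-\varphi_w^{(k)}$ shows that it contributes at most a constant times $a_m\E[1+|b_m|+|c_m|;W_m]\lesssim a_mpv_m^{-\delta}$. Outside $W_m$, we have $u_w^k(X_{m+1})=u_{w+a_m}^k(X_m)$ unless the segment from $X_m$ to $X_{m+1}$ meets $[-\frac34,\frac34]$. Since $|u_w^k|\lesssim w^{-(k+1)/2}$, this event accounts for the second error term.

Finally, \eqref{onebd} follows by inserting (A$_\delta$) and \eqref{om}--\eqref{mom} in \eqref{exp}, and using $v_m\le\sqrt w$.
\end{proof}

Fix $n\ge m_0$ and $w\in[\Lambda^2v_n^2,2]$, and put $w_m=w+v_m-v_n$ for $m_0\le m\le n$. For $0<c\le2\Lambda^2$,
\begin{equation}\label{par}
w\ge cv_n^2\quad\Longrightarrow\quad w_m-cv_m^2\ge(v_m-v_n)\big(1-c(v_m+v_n)\big)\ge0 .
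\end{equation}
Thus Lemma \ref{one} applies at each step $m<n$, with $w_{m+1}$ in place of $w$. As $v$ ranges over $[v_{m+1},v_m]$, both $v$ and $z=w+v-v_n$ vary by bounded factors. Summing \eqref{onebd} therefore gives
\begin{equation}\label{tele}
|I_n^k(w)-I_{m_0}^k(w_{m_0})|\lesssim\max_{m<n}A_m\int_{v_n}^{\bar v}z^{-(k+1)/2}\mathcal E(v,z)\,\dd v .
\end{equation}
For the initial term we use
\begin{equation}\label{init}
|I_{m_0}^k(w_{m_0})|\lesssim p\,w_{m_0}^{-(k+1)/2},\qquad k\ge0 .
\end{equation}

\subsection{Concentration below the scale of the fluctuations}\label{conc}

\begin{prp}\label{A}
One can choose $\Lambda$ and $v_*$, depending only on $L$ and $\delta$, so that $A_n\lesssim D$ for all $n\ge m_0$.
\end{prp}

\begin{proof}
For $w>2$ we have $\E[\varphi_w(X_n);W_n]\le p$. For $w\in[\Lambda^2v_n^2,2]$, take $k=0$ in \eqref{tele}. The integrand is
\[
v^{-\delta}z^{-1/2}+v^{1/2-\delta}z^{-1}+vz^{-3/2}.
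\]
Split the integral at $v=2v_n$, and note that $z\ge v/2$ beyond that point. The integral is at most a constant times
\begin{equation}\label{small}
\bar v^{1/2-\delta}+v_n^{1/2-\delta}\log(1+v_n/w)+v_n/\sqrt w .
\end{equation}
Here $v_n/w\le1/v_n$ and $v_n/\sqrt w\le1/\Lambda$. Since $\delta<1/2$, we can make \eqref{small} as small as we wish by choosing first $\Lambda$ large and then $v_*$ small. By \eqref{par} and \eqref{init}, the initial term is $O(p/\bar v)=O(D)$. Using \eqref{cut}, we get $A_n\le CD+\frac12\max_{m<n}A_m$, and the claim follows by induction.
\end{proof}

From now on $\Lambda$ and $v_*$ are fixed. Taking $w=s^2$ in Proposition \ref{A} gives $\P[|X_n|\le s]\lesssim Ds$ for $\Lambda v_n\le s\le1$. Letting $n\to\infty$ proves the first assertion of Theorem \ref{main}. In particular, $\P[X=0]=0$.

\subsection{Bounds for the smoothed derivative}\label{der}

Put $w_*=2\Lambda^2v_n^2$, so that $w_*\le v_n$.

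\begin{lem}\label{slope}
Let $v_n\le\bar v/2$ and $w_*\le w\le v_n$. Then
\begin{equation}\label{s1}
|I_n^1(w)|\lesssim D\Big(\int_{v_n}^1v^{-1-\delta}\dd v+v_n^{-\delta}\sqrt{\frac{v_n}w}+\frac{v_n}w\Big).
\end{equation}
Under {\rm(R)},
\begin{equation}\label{s2}
|I_n^1(w)|\lesssim D\big(1+v_n^{1+\eta/2}w^{-1}+v_n^2w^{-3/2}\big).
\end{equation}
\end{lem}

\begin{proof}
Since $w_{m_0}\ge\bar v/2$, the initial term \eqref{init} is $O(D)$ for $k=1$. In \eqref{tele}, the integrand is $O(v^{-1-\delta})$ for $v>2v_n$. For $v\le2v_n$ it is $O(v_n^{1/2-\delta}z^{-3/2}+v_nz^{-2})$. This proves \eqref{s1}.

For \eqref{s2} we first show that, under (A$_0$),
\begin{equation}\label{high}
|I_n^k(w)|\lesssim Dw^{(1-k)/2}(1+v_n/w),\qquad k\in\{2,4\},
\end{equation}
for all $n\ge m_0$ and all $w\in[\Lambda^2v_n^2,2]$. Indeed, $v\le v_n+z$ gives $\mathcal E(v,z)\lesssim1+v_n/z$, which bounds the integral in \eqref{tele}. The initial term \eqref{init} obeys the same bound, because $p=D\bar v\le D(w_{m_0}+v_n)$. By (R), the estimate \eqref{high} also holds under $Z\cdot\P/\E Z$.

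Now let $w_*\le w\le v_n$. Apply \eqref{exp} with $k=1$ at $z=w_{m+1}$; by \eqref{par}, $z\ge\Lambda^2v_m^2$. Replace $b_m,c_m,d_m$ by their approximations in (R), and use the identity
\[
y\varphi_z'''(y)=-z\varphi_z^{(4)}(y)-3\varphi_z''(y).
\]
The main term becomes $a_m$ times a linear combination, with bounded coefficients, of the expectations on $W_m$ of
\[
\varphi_z''(X_m),\qquad Z\varphi_z''(X_m),\qquad z\varphi_z^{(4)}(X_m),\qquad v_m\varphi_z^{(4)}(X_m).
\]
By \eqref{cut} and \eqref{high}, these are $O(Dz^{-1}(1+v_m/z)(\sqrt z+v_m/\sqrt z))$. The errors made in the replacement are bounded by \eqref{om} and \eqref{omE}. Together with the error terms of \eqref{exp}, this gives
\[
|I_{m+1}^1(z)-I_m^1(z+a_m)|\lesssim\frac{Da_m}z\Big(1+\frac{v_m}z\Big)\Big((z+v_m)^{\eta/2}+\frac{v_m}{\sqrt z}\Big).
\]
Since $v_m\lesssim v_n+z$, the right side is $O(Da_mz^{\eta/2-1})$ when $z\ge v_n$. When $z\le v_n$, it is $O(Da_m(v_n^{1+\eta/2}z^{-2}+v_n^2z^{-5/2}))$. Summing over $m$ as in \eqref{tele} proves \eqref{s2}.
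\end{proof}

\subsection{Conclusion}\label{concl}

The Gaussian tail bound gives $|\varphi_w^{(-1)}-\mathbf 1_{(0,\infty)}|\lesssim\sqrt w\,\varphi_w$. So, by Proposition \ref{A},
\begin{equation}\label{mills}
|I_m^{-1}(w)-\P[X_m>0]|\lesssim D\sqrt w,\qquad w\ge\Lambda^2v_m^2 .
\end{equation}
In particular, $I_m^{-1}(v_m)\to\P[X>0]$. Apply \eqref{onebd} with $k=-1$ and $w=v_{m+1}$, and sum over $m\ge n$:
\[
|I_n^{-1}(v_n)-\P[X>0]|\lesssim D\sum_{m\ge n}a_mv_m^{-\delta}\lesssim Dv_n^{1-\delta}.
\]
The heat equation gives $\partial_wI_n^{-1}(w)=\frac12I_n^1(w)$. Using \eqref{mills} at $w=w_*$, we obtain
\begin{equation}\label{final}
\P[X_n>0]-\P[X>0]=-\frac12\int_{w_*}^{v_n}I_n^1(w)\,\dd w+O(Dv_n^{1-\delta}).
\end{equation}
By \eqref{s1}, the integral is $O(Dv_n^{1-\delta})$ if $\delta>0$, and $O(Dv_n\log(1/v_n))$ if $\delta=0$. Under (R), it is $O(Dv_n)$ by \eqref{s2}. This proves Theorem \ref{main}. \qed

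\subsection{Optimality}\label{sharp}

\begin{rmk}\label{lattice}
Let $X_n$ take values in a lattice of mesh at least $cv_n$, and let the continuous law of $X$ charge a bounded interval. Then $X_n$ has an atom of mass at least $c'v_n$ in that interval. So the rate $v_n$ cannot be improved uniformly on it.

For $0<\delta<1/2$, take independent Gaussian increments with variance $a_m=m^{-2}$ and mean $a_mv_m^{-\delta}$, and a constant $X_{m_0}$ such that $\E X=0$. The error is then of exact order $v_n^{1-\delta}$.

Finally, the mean $X_m$ of $m$ independent symmetric signs satisfies the inequalities in (A$_\delta$) for every $\delta>1/2$, with $a_m=(m+1)^{-2}$, by Hoeffding's inequality. Here $\P[X_n\le0]\to1/2$, whereas $\P[X\le0]=1$.
\end{rmk}

\begin{prp}
There is a sequence satisfying {\rm(A$_0$)} for which the error in Theorem \ref{main} is of exact order $v_n\log(1/v_n)$.
\end{prp}

\begin{proof}
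Let $X_{m_0}$ be uniform on $[-1,1]$, and let $Y_m$ be independent symmetric signs. Set $a_m=m^{-2}$ and
\[
\Delta_m=Y_m/m+a_mb_m,\qquad b_m=\exp\{-X_m^2/(2v_m)\}.
\]
The sequence converges almost surely. Condition (A$_0$) holds with $p=1$ and $L$ independent of $m_0$. Since $c_m=O(v_m^2)$ and $d_m=O(v_m)$, the bounds on $c_m$ and $d_m$ in (R) hold too.

The initial term in the proof of Proposition \ref{A} is now at most $1/2$, so $A_m\lesssim1$ uniformly in $m_0$. By \eqref{tele} and \eqref{small}, we can fix $m_0$ so large that $I_m^0(w)\ge1/4$ for all $m\ge m_0$ and $w\in[v_m/5,v_m]$.

The proof of \eqref{s2} applies to every term except the one containing $b_m$. So the integral in \eqref{final} equals
\[
\int_{w_*}^{v_n}\sum_{m<n}a_m\E[b_m\varphi_z''(X_m);W_m]\,\dd w+O(v_n),\qquad z=w_{m+1}.
\]
The terms with $v_m\le2v_n$ contribute $O(\int_0^{v_n}\log(2+v_n/w)\,\dd w)=O(v_n)$. For the other terms, $z\in[v_m/4,v_m]$. With $z'=zv_m/(z+v_m)\in[v_m/5,v_m/2]$, a direct computation gives
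\[
e^{-y^2/(2v_m)}\varphi_z''(y)=-\frac{\sqrt{v_m}}{(v_m+z)^{3/2}}\,\varphi_{z'}(y)+\Big(\frac{z'}z\Big)^{5/2}\varphi_{z'}''(y).
\]
By \eqref{cut} and \eqref{high}, each of these expectations is at most $-c/v_m+O(v_m^{-1/2})$ for some $c>0$. Their weighted sum is thus at most $-c'\log(1/v_n)$ for large $n$, and \eqref{final} completes the proof.
\end{proof}

\section{Prior and posterior $\alpha$-diversities}\label{div}

\subsection{Counting processes}

We first check the conditions of Theorem \ref{main} in a form that also covers urns. Fix $\alpha\in(0,1)$ and $\lambda\ge\alpha-1$, and put $\mu=\lambda/(1-\alpha)$. For species sampling, $\lambda=\mu=0$. Let $K_m\in\{0,\dots,m\}$ have increments in $\{0,1\}$, and define
\begin{equation}\label{defect}
q_m=\P[K_{m+1}=K_m+1\,|\,K_m],\qquad \eps_m=(m+\lambda K_m)q_m-\alpha K_m .
\end{equation}
The function $H_m(k)=k/(m+\mu k)^\alpha$, with values in $[0,\infty]$, is increasing on $[0,m]$. For $x>0$, put $k_m=xm^\alpha$, and let $X_m$ be $\log(H_m(K_m)/x)$ truncated to $[-2,2]$.

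\begin{lem}\label{birth}
There is $C_0=C_0(\alpha,\lambda)$ such that the following holds if $C_0\le k_{m_0}\le m_0^{(1+\alpha)/2}$. One can choose $a_m\asymp1/(mk_m)$, depending only on $\alpha,\lambda,x,m$, so that $v_m\asymp1/k_m$ and:
\begin{itemize}
\item[i)] if $|\eps_m|\le L'k_m^\delta+\xi_m$ on $W_m$, with $\E\xi_m\le L'pv_m^2$, then {\rm(A$_\delta$)} holds;
\item[ii)] if the hypothesis of i) holds with $\delta=0$ under both $\P$ and $Z\cdot\P/\E Z$, where $Z\in[1,L']$, and if
\[
\big|\eps_m-\theta_m-\theta_m'\E[Z|K_m]\big|\le L'r_m^\eta+\xi_m\quad\text{on }W_m
\]
for numbers $\theta_m,\theta_m'\in[-L',L']$, then {\rm(R)} holds with exponent $\min(\eta,1-\alpha)$.
\end{itemize}
The constant $L$ depends only on $\alpha,\lambda,L'$.
\end{lem}

\begin{proof}
Drop the index $m$, and write $N=m+\mu K$ and $y=X_m$. For $m\ge m_0$ we have $k/m\le k^{-(1-\alpha)/2}$, which is small. On $W_m$ we have $K\asymp k$, and $y$ determines $K$. Steps starting from $W_m$ have size $O(1/k)$. By monotonicity of $H_m$, no step starting outside $W_m$ reaches $[-\frac34,\frac34]$.

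On $W_m$, we have $\Delta_m=(K_{m+1}-K_m)j_1-j_0$, where
\begin{align*}
j_0&=\alpha\log\Big(1+\frac1N\Big)=\frac\alpha N+O(m^{-2}),\\
j_1&=\log\Big(1+\frac1K\Big)-\alpha\log\frac{N+1+\mu}{N+1}=\frac{m+\lambda K}{KN}-\frac1{2K^2}+O(K^{-3}+m^{-2}).
\end{align*}
Put $t=(1+|\eps|)(1/k+k/m)$. Substituting $q=(\alpha K+\eps)/(m+\lambda K)$ and using $|\eps|\lesssim m$, we find
\begin{gather*}
\E[\Delta_m|K]=\frac{\eps-\alpha/2+O(t)}{mK},\qquad \E[\Delta_m^3|K]=\frac{\alpha+O(t)}{mK^2},\\
\E[\Delta_m^2|K]=g(K)\Big(1+O\Big(\frac{1+|\eps|}k\Big)\Big),\qquad \E[\Delta_m^6|K]\lesssim\frac{1+|\eps|/k}{mk^5},
\end{gather*}
where $g(K)=\alpha(m+(\lambda-\alpha)K)/(KN^2)$.

Let $\kappa\asymp k$ solve $H_m(\kappa)=x$, and set $a_m=g(\kappa)$. As functions of $\log K$, both $\log g$ and $y$ have bounded first and second derivatives, and the first derivative of $y$ is $1+O(k/m)$. Hence, for bounded numbers $\gamma_m,\gamma_m'$,
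\begin{gather*}
b_m=e^{-y}\Big(\frac\eps\alpha-\frac12\Big)+O(t),\qquad d_m=\gamma_me^{-2y}+O(t),\\
c_m=\gamma_m'y+O\Big(y^2+\frac{1+|\eps|}k\Big).
\end{gather*}
Both claims follow, since $1/k\lesssim r_m^2$ and $k/m\lesssim r_m^{1-\alpha}$.
\end{proof}

\subsection{A criterion in terms of the prediction rule}

\begin{thm}\label{pred}
Let $(K_m)_{m\ge n_0}$ have values $K_m\in\{1,\dots,m\}$ and increments in $\{0,1\}$. For every attainable $k$, write
\[
\P[K_{m+1}=k+1\,|\,K_m=k]=\frac{\alpha k+\eps_m(k)}m ,
\]
where $\alpha\in(0,1)$. Suppose that $|\eps_m(k)|\le Lk^\delta$ for some $\delta\in[0,1/2)$, and that $\P[K_m\le k]=O(m^{-\alpha})$ for each fixed $k$. Then $K_n/n^\alpha$ converges in law to a random variable $S$ with a bounded density, and
\[
\sup_{x\ge0}\big|\P[K_n\le xn^\alpha]-\P[S\le x]\big|=
\begin{cases}O(n^{-\alpha(1-\delta)})&\text{if }\delta>0,\\ O(n^{-\alpha}\log n)&\text{if }\delta=0.\end{cases}
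\]
If $\delta=0$ and $|\eps_m(k)-\eps_m(k')|\le L|\log(k/k')|^\eta$ for some $\eta\in(0,1]$, the distance is of exact order $n^{-\alpha}$.
\end{thm}

\begin{proof}
The Markov chain with the stated transition probabilities has the same marginal laws, so we may assume that $(K_m)$ is this chain.

\emph{Upper tail and convergence.} For an integer $j\ge1$,
\[
\E K_{m+1}^j\le\Big(1+\frac{j\alpha}m\Big)\E K_m^j+\frac Cm\E K_m^{j-1+\delta}.
\]
Since $K_m^{j-1+\delta}\le m^{-\alpha(1-\delta)}(K_m^j+m^{\alpha j})$, it follows that $\E K_m^j=O(m^{\alpha j})$. Thus $K_m/\prod_{i<m}(1+\alpha/i)$ is an $L^1$-bounded martingale plus a series that converges absolutely in $L^1$. Hence $K_m/m^\alpha$ converges to some $S$, and for every $j$,
\begin{equation}\label{up}
\P[K_m\ge xm^\alpha]+\P[S\ge x]=O(x^{-j})\quad\text{uniformly in }m.
\end{equation}

\emph{Lower tail.} Choose $k_0$ so that $\alpha k-Lk^\delta\ge4\alpha$ for $k\ge k_0$. Let $f(k)=1$ for $k\le k_0$, and let
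\[
f(k+1)=f(k)\Big(1-\frac{2\alpha}{\alpha k-Lk^\delta}\Big),\qquad k\ge k_0 .
\]
Then $f(k)\asymp k^{-2}$, and $\E[f(K_{m+1})|K_m]\le(1-2\alpha/m)f(K_m)$ on $\{K_m\ge k_0\}$. Therefore
\[
\E f(K_{m+1})\le\Big(1-\frac{2\alpha}m\Big)\E f(K_m)+\frac{2\alpha}m\P[K_m<k_0],
\]
which gives $\E f(K_m)=O(m^{-\alpha})$. Let $1\le k\le cm^\alpha$ with $c$ small, and put $t=\lceil mk^{-1/\alpha}\rceil$. Then
\begin{align*}
\P[K_m\le k]&\le\P[K_t<k_0]+Ck^2\,\E[f(K_m);K_t\ge k_0]\\
&\lesssim t^{-\alpha}+k^2(t/m)^{2\alpha}t^{-\alpha}\lesssim km^{-\alpha}.
\end{align*}
The same bound is trivial for the other values of $k$. Thus
\begin{equation}\label{low}
\P[K_m\le xm^\alpha]+\P[S\le x]=O(x)\quad\text{uniformly in }m .
\end{equation}

\emph{Application of Theorem \ref{main}.} Use Lemma \ref{birth} with $\lambda=0$, $\xi_m=0$ and $Z=1$. Under the H\"older condition, part ii) applies with $\theta_m'=0$ and $\theta_m=\eps_m(k')$, where $k'$ is the attainable value that minimizes $|\log(k'/k_m)|$. Recall that $v_n\asymp1/(xn^\alpha)$.

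For $x\le1$, let $m_0\ge n_0$ be the first index at which $k_m$ exceeds a large constant. Then $v_{m_0}\asymp1$, and \eqref{low} gives $D=O(x)$. Theorem \ref{main} yields the stated bounds whenever $xn^\alpha$ exceeds another constant. Otherwise, both probabilities are $O(n^{-\alpha})$ by \eqref{low}.

For $x>1$, let $m_0=\lceil C_1x^{2/(1-\alpha)}\rceil$ with $C_1$ large. Then $1/v_{m_0}\lesssim m_0$, and \eqref{up} gives $D=O(1)$. Theorem \ref{main} yields the stated bounds for $n\ge C_2m_0$. For smaller $n$, both upper tails are $O(n^{-\alpha})$ by \eqref{up}.

In both cases $\P[|\log(S/x)|<s]\lesssim\min(x,1)\,s$. Together with \eqref{low}, this shows that $S$ has a bounded density. The lower bound of order $n^{-\alpha}$ follows from Remark \ref{lattice}.
\end{proof}

\begin{rmk}
In the Ewens--Pitman model, $\eps_m(k)=\theta-\theta(\alpha k+\theta)/(m+\theta)$, which satisfies the H\"older condition with $\eta=1$. Induction on $k$ in the forward equation gives $\P[K_m\le k]=O(m^{-\alpha-\theta})$. So Theorem \ref{pred} contains \eqref{df} for all $\theta\ge0$. Starting the chain from $K_n=j$ gives the posterior theorem of \cite{DF}, without its restriction $n/\alpha-j\ge1$. Here the boundedness of the density allows us to replace $K_{n+m}/(n+m)^\alpha$ by $(K_{n+m}-j)/m^\alpha$.
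\end{rmk}

\subsection{Poisson--Kingman models}

Under $\P_0$, let $(J_i)$ be a Poisson process on $(0,\infty)$ with intensity
\[
\rho(y)=y^{-1-\alpha}e^{-V(y)},\qquad V\in C^2([0,\infty)),\qquad \int_1^\infty\rho(y)\,\dd y<\infty,
\]
and let $T=\sum_iJ_i$. Given $(J_i)$, individuals belong independently to species $i$ with probability $J_i/T$. Let $\P=h(T)\cdot\P_0$, where $h$ is a positive $C^2$ function on $(0,\infty)$ with $\E_0h(T)=1$ and $\E_0h(T)^\nu<\infty$ for some $\nu>1$. This is a Poisson--Kingman model in the sense of Pitman \cite{Pit03}. The choice $h=1$ gives normalized completely random measures (James et al. \cite{JLP}). Constant $V$ gives the $\alpha$-stable models mentioned in \cite{DF}. The $\alpha$-diversity is
\[
S=cT^{-\alpha},\qquad c=e^{-V(0)}\Gamma(1-\alpha)/\alpha .
\]

\begin{thm}\label{pk}
Let $\mathcal I\subset(0,\infty)$ be compact. Then
\[
\sup_{x\in\mathcal I}\big|\P[K_m\le xm^\alpha]-\P[S\le x]\big|=O(m^{-\alpha}).
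\]
Moreover, for every $n$ and every partition $\pi$ of $\{1,\dots,n\}$, the number $K_m^{(n)}=K_{n+m}-K_n$ of new species satisfies
\[
\sup_{x\in\mathcal I}\big|\P[K_m^{(n)}\le xm^\alpha\,|\,\Pi_n=\pi]-\P[S\le x\,|\,\Pi_n=\pi]\big|=O(m^{-\alpha}).
\]
\end{thm}

\begin{proof}
We work under $\P[\,\cdot\,|\Pi_n=\pi]$ and keep the symbols $\P,\E$ for it. The prior is the case $n=1$. We apply Lemma \ref{birth} with $\lambda=0$ and $p=1$, uniformly for $x$ in a compact neighbourhood of $\mathcal I$.

\emph{Localization.} Under $\P_0$, let species $i$ arrive at the times of a Poisson process of rate $J_i$. The number $K(t)$ of species seen by time $t$ is a Poisson process with mean
\[
\psi(t)=\int_0^\infty(1-e^{-ty})\rho(y)\,\dd y\sim ct^\alpha .
\]
Also $K_m=K(G_m/T)$, where $G_m$ is a sum of $m$ independent standard exponentials. In particular, $K_m/m^\alpha\to S$ almost surely.

Let $G=\{t_0\le T\le t_1\}$. If $m/2\le G_m\le2m$, then $T>t_1$ implies $K_m\le K(2m/t_1)$, and $T<t_0$ implies $K_m\ge K(m/(2t_0))$. Take $t_0$ small and $t_1$ large. Chernoff's bounds show that $\P_0[W_m\cap G^c]$ decays faster than every power of $m$. By H\"older's inequality, so does $\P[W_m\cap G^c]$. Hence any constant multiple of $m\P[G^c|K_m]\mathbf 1_{W_m}$ is an admissible $\xi_m$.

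\emph{Integration by parts.} Let $m\ge n$. Let $y_1,\dots,y_k$ be the jumps of the species seen among the first $m$ individuals, and let $R=T-\sum_jy_j$. The conditional probability of a new species is $R/T$. Let $\sigma$ be a partition of $\{1,\dots,m\}$ with block sizes $n_1,\dots,n_k$. For a functional $Y$ of the jumps, the Mecke formula gives
\[
\E_0[Y;\Pi_m=\sigma]=\int\E_0[YT^{-m}]\prod_{j=1}^ky_j^{n_j-1-\alpha}e^{-V(y_j)}\,\dd y_j .
\]
On the right, the unseen jumps form a Poisson process of intensity $\rho$, and $T=R+\sum_jy_j$.

Let $\mathcal D=\sum_jy_j\partial_{y_j}$. Suppose that $Y$ is $C^1$ in the $y_j$, that $Y$ and $\mathcal DY$ are bounded, and that $Y$ vanishes unless $T$ lies in a compact subset of $(0,\infty)$. Apply $\sum_j\partial_{y_j}(y_j\,\cdot\,)$ to the integrand. The resulting integral is zero, because $n_j>\alpha$. This says that
\begin{equation}\label{ibp}
\E_0\Big[Y\Big(\frac{mR}T-\alpha k\Big);\Pi_m=\sigma\Big]=\E_0\Big[Y\sum_{j=1}^ky_jV'(y_j)-\mathcal DY;\Pi_m=\sigma\Big].
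\end{equation}
We sum this identity over the partitions $\sigma$ with $k$ blocks that extend $\pi$.

Choose a smooth $\zeta:(0,\infty)\to[0,1]$ with compact support and equal to $1$ on $[t_0,t_1]$. Set
\[
B=\sum_iJ_iV'(J_i)-\frac{Th'(T)}{h(T)},\qquad Z=C_1+\zeta(T)B .
\]
When $T$ is in the support of $\zeta$, all the jumps are bounded. So $\zeta(T)B$ and $\mathcal DZ$ are bounded, and we can choose $C_1$ so that $Z\ge1$.

Take $Y=\zeta(T)h(T)$ in \eqref{ibp}. Since $\mathcal DT=T-R$, the quantity $\eps_m$ of \eqref{defect} satisfies
\[
\eps_m=\E[\zeta(T)B\,|\,K_m]+O\big(\E[\zeta(T)R\,|\,K_m]\big)+O\big(m\P[G^c|K_m]\big).
\]
In particular, $|\eps_m|\le C+\xi_m$ on $W_m$. Moreover, $\E[\zeta(T)R|K_m]\lesssim q_m\lesssim(k_m+|\eps_m|)/m$ on $W_m$. Therefore
\[
\eps_m=\E[Z|K_m]-C_1+O(k_m/m+\xi_m)\quad\text{on }W_m .
\]
Next take $Y=\zeta(T)h(T)Z$ in \eqref{ibp}. This adds only the bounded term $\zeta(T)\mathcal DZ/Z$. So $|\eps_m|\le C+\xi_m$ on $W_m$ also holds when $\eps_m$ is computed under $Z\cdot\P/\E Z$.

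Thus Lemma \ref{birth} ii) applies. Theorem \ref{main} gives the rate $m^{-\alpha}$ for $K_m/m^\alpha$, and shows that the distribution function of $S$ is locally Lipschitz. Passing from $K_{n+m}/(n+m)^\alpha$ to $K_m^{(n)}/m^\alpha$ moves $x$ by $O(m^{-\alpha})$, which completes the proof.
\end{proof}

By Remark \ref{lattice}, the rate in Theorem \ref{pk} is optimal. The theorem justifies credible intervals for $K_m^{(n)}$ obtained from the posterior law of $T$ alone: their posterior probability differs from the nominal level by $O(m^{-\alpha})$.

\section{Triangular urns}\label{urns}

An urn starts with $w_0>0$ white and $b_0>0$ black balls. A ball is drawn at random and returned. If it is white, $R_{11}$ white and $R_{12}\ge0$ black balls are added. If it is black, $R_{22}$ black balls are added. Assume $0<R_{11}<R_{22}$, and put
\[
\alpha=\frac{R_{11}}{R_{22}},\qquad \mu=\frac{R_{11}+R_{12}-R_{22}}{R_{22}-R_{11}} .
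\]
The urn is balanced exactly when $\mu=0$. Let $K_n$ be the number of white draws among the first $n$. By Janson \cite{Jan06}, $K_n/n^\alpha$ converges in law to a positive random variable $S$. Let $F$ be its distribution function.

\begin{thm}\label{urn}
Let $\mathcal I\subset(0,\infty)$ be a compact interval with $\P[S\in\mathcal I]>0$. Uniformly for $x\in\mathcal I$,
\begin{equation}\label{urnexp}
\P[K_n\le xn^\alpha]=F\Big(\frac x{(1+\mu xn^{\alpha-1})^\alpha}\Big)+O(n^{-\alpha}).
\end{equation}
Consequently, $\sup_{x\in\mathcal I}|\P[K_n\le xn^\alpha]-F(x)|$ is of exact order $n^{-\alpha}$ for a balanced urn, and of exact order $n^{-\min(\alpha,1-\alpha)}$ for an unbalanced urn.
\end{thm}

\begin{proof}
Put $\lambda=(1-\alpha)\mu$, so that $\lambda\ge\alpha-1$. The probability of a white draw is
\[
q_m=\frac{w_0+R_{11}K_m}{w_0+b_0+R_{22}(m+\lambda K_m)} .
\]
So \eqref{defect} gives $\eps_m=(w_0-(w_0+b_0)q_m)/R_{22}$, which equals $w_0/R_{22}+O(k_m/m)$ on $W_m$. Lemma \ref{birth} ii) applies with $Z=1$ and $p=1$. By Theorem \ref{main}, $F$ is locally Lipschitz on $(0,\infty)$, and
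\[
\P[H_n(K_n)\le x]=F(x)+O(n^{-\alpha})
\]
locally uniformly in $x$. Since $H_n$ is increasing, $K_n\le xn^\alpha$ is equivalent to $H_n(K_n)\le H_n(xn^\alpha)$. This proves \eqref{urnexp}, and the upper bounds follow.

The lower bound of order $n^{-\alpha}$ is given by Remark \ref{lattice}. If $\mu\ne0$, the argument of $F$ in \eqref{urnexp} differs from $x$ by at least $cn^{\alpha-1}$, with a constant sign on $\mathcal I$. Moreover,
\[
\int_{\mathcal I}|F(x\pm s)-F(x)|\,\dd x\sim s\,\P[S\in\mathcal I]\qquad\text{as }s\downarrow0 .
\]
For $\alpha>1/2$ this term dominates the remainder in \eqref{urnexp}, which gives the lower bound of order $n^{\alpha-1}$.
\end{proof}

\end{document}
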